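\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Flexibility of Initial Traces for\\ Superlinear Fractional Parabolic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We ask how far the initial measure determines a nonnegative solution of
$\partial_tu+(-\Delta)^{\theta/2}u=F(u)$, where $0<\theta\le2$ and $F$ is convex and superlinear at infinity, with no upper bound on its growth.
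Suppose that the Dirac measure is not an admissible datum. We prove that every Radon measure strictly below the threshold of solvability is the initial trace of a continuum of solutions which are bounded for positive times. These solutions approximate the minimal solution of any datum that exceeds the given one by a bounded function. Moreover, the generic solution that is bounded for positive times has zero initial trace. The hypothesis is sharp: if the Dirac measure is admissible, then every solution is determined by its trace.
\end{abstract}

\section{Introduction}
This paper concerns the set of all nonnegative solutions of the Cauchy problem
\begin{equation}
\tag{P}
\left\{
\begin{array}{ll}
\partial_t u+(-\Delta)^{\frac{\theta}{2}} u=F(u),\quad & x\in\R^N,\ t>0,\vspace{3pt}\\
u(0)=\mu & \mbox{in }\R^N,
\end{array}
\right.
\end{equation}
where $N\ge1$, $0<\theta\le2$, and $\mu$ belongs to the set $\mathcal M$ of nonnegative Radon measures in $\R^N$.
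Much is known about which measures admit a solution. Here we treat the other half of the theory of initial traces: given $\mu$, how many solutions are there, and how different can they be? Typical nonlinearities are
$$
F(y)=y^p[\log(e+y)]^q\quad(p>1,\ q\in\R),\qquad F(y)=e^y,\qquad F(y)=e^{e^y}.
$$

We write $p_\theta:=1+\theta/N$ and $\Pi_T:=\R^N\times(0,T)$. Let $\Gamma$ be the fundamental solution of $\partial_t+(-\Delta)^{\theta/2}$, and set
$$
[S(t)\mu](x):=\int_{\R^N}\Gamma(x-x',t)\,d\mu(x'),\qquad [\G g](t):=\int_0^tS(t-s)g(s)\,ds.
$$
The function $(x,t)\mapsto[S(t)\mu](x)$ is denoted by $S\mu$, and the indicator function of a set $E$ by $\1_E$.

\subsection{Background}
Necessary conditions and sufficient conditions for the solvability of (P) were given by Baras and Pierre \cite{BP}, by Hisa and Ishige \cite{HI}, and by Fujishima, Hisa, Ishige, and Laister \cite{FHIL}; see \cite{QS} for the wider literature. The paper \cite{FHIL} identifies the optimal singularities of $\mu$ when $F(y)\asymp y^p(\log y)^q$. It also shows (Corollary~4.4 there) that, under conditions (F1) and (F2) below, the Dirac measure admits a local solution exactly when
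\begin{equation}
\label{eq:I}
I(F):=\int_1^\infty y^{-p_\theta-1}F(y)\,dy
\end{equation}
is finite. The same integral governs existence for all $L^1$ data \cite{LRSV}.

The results on uniqueness closest to ours concern $\theta=2$.
\begin{itemize}
\item[(i)] Laister and Sier\.z\c{e}ga \cite{LS}, extending \cite{BC}, proved uniqueness of classical solutions with $L^1$ data under a condition which reduces to $I(F)<\infty$ for convex $F$.
\item[(ii)] For $F(y)=y^p$ with $p$ strictly between $p_2$ and the Sobolev exponent, Haraux and Weissler \cite{HW} found a positive self-similar solution with zero initial value; see Baras \cite{Ba} for non-uniqueness in a ball. Recently Torebek \cite{T} treated $p=p_2$, where he constructed a positive solution with zero initial value and, in bounded domains, uncountably many solutions for every bounded datum.
\item[(iii)] Non-uniqueness is known for special singular data: those which behave like $\gamma|x|^{-2/(p-1)}$, with $p$ below the Joseph--Lundgren exponent \cite{GHLL,Na,SW}, and certain singular steady states \cite{FIRT,GV,HM,NS}. For $p=N/(N-2)$ it holds for all data in $L^p$ if solutions may be unbounded at positive times \cite{MT}.
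\end{itemize}
The constructions in (ii) and (iii) start from a self-similar, almost self-similar, or stationary profile. This ties them to particular nonlinearities or particular data, and it gives little information on the size of the set of solutions.

\subsection{The main result}
We work with the nonlinearities of \cite[Corollary~4.4]{FHIL}:
\begin{itemize}
\item[(F1)] $F:[0,\infty)\to[0,\infty)$ is locally Lipschitz continuous;
\item[(F2)] for some $R_0>0$ and $d>1$, $F$ is positive and convex in $[R_0,\infty)$, and $y^{-d}F(y)$ is nondecreasing there.
\end{itemize}

\begin{definition}
A \emph{solution} of {\rm(P)} in $\Pi_T$ is a nonnegative, measurable, almost everywhere finite function $u$ such that $u=S\mu+\G F(u)$ almost everywhere in $\Pi_T$. It is \emph{regular} if it is bounded in $\R^N\times(s,T)$ for every $s>0$. A measure $\mu\in\mathcal M$ is \emph{subthreshold} if {\rm(P)} with datum $\lambda_0\mu$ has a local-in-time solution for some $\lambda_0>1$.
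\end{definition}

This notion of solution is that of \cite{FHIL}. For $\theta=2$, regular solutions are classical. Let $X_T$ be the set of nonnegative $u\in C((0,T];BUC(\R^N))$ such that
\begin{equation}
\label{eq:X}
u(t)=S(t-s)u(s)+\int_s^tS(t-s')F(u(s'))\,ds',\qquad 0<s<t\le T.
\end{equation}
It contains the regular solutions for all data. With uniform convergence on each strip $\R^N\times[s,T]$, $s>0$, it is a complete metric space.

\begin{theorem}
\label{thm:main}
Assume {\rm(F1)} and {\rm(F2)}.
\begin{itemize}
\item[{\rm(i)}] Suppose $I(F)=\infty$, and let $\mu\in\mathcal M$ be subthreshold.
\begin{itemize}
\item[{\rm(1)}] For all small $T>0$, problem {\rm(P)} has a continuum of regular solutions in $\Pi_T$.
\item[{\rm(2)}] Let $0\le\psi\in L^\infty(\R^N)$. Suppose that the minimal solution with datum $\mu+\psi$ exists and is regular in $\Pi_T$, as is the case for small $T$. Then it is a limit in $X_T$ of regular solutions with datum $\mu$.
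\item[{\rm(3)}] For every $T>0$, the regular solutions with datum $0$ form a dense $G_\delta$ subset of $X_T$.
\end{itemize}
\item[{\rm(ii)}] Suppose $I(F)<\infty$. Then {\rm(P)} has at most one solution in $\Pi_T$ for every $\mu\in\mathcal M$ and $T>0$.
\end{itemize}
\end{theorem}

Assertion (i) is the main contribution. Assertion (ii) extends \cite{LS} to measures, to $\theta<2$, and to solutions not assumed regular; we include it to show that (i) is sharp.

For each $\mu\in\mathcal M$ there is $\gamma_*\in[0,\infty]$ such that $\gamma\mu$ admits a local solution for $\gamma<\gamma_*$ and none for $\gamma>\gamma_*$. Theorem~\ref{thm:main} therefore gives the number of local solutions for every $\gamma\ne\gamma_*$, with no assumption on the shape of $\mu$. For $F(y)=y^p[\log(e+y)]^q$, uniqueness holds precisely when $p<p_\theta$, or $p=p_\theta$ and $q<-1$. In all other cases, every small multiple of an optimal singularity of \cite[Theorem~1.1]{FHIL} has a continuum of regular solutions. By (3), when $I(F)=\infty$, no observation of finite accuracy at positive times can rule out that the initial datum was zero.

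The proof of (i) uses no special solution. Its core is Proposition~\ref{prop:amp}: a fixed fraction of the mass of $\psi$ can be removed from the datum $\mu+\psi$ with arbitrarily small effect at positive times. We concentrate part of $\psi$ into tall narrow blocks, in which the source recreates the missing mass very quickly. When $F$ grows fast, this requires the solution to stay just below the level of blow-up over many time scales, and $\mu$ may be singular inside every block. We handle both difficulties by cutting holes of many sizes into the blocks, with depths chosen by a fixed point argument. Non-uniqueness through a cascade from arbitrarily small scales has been obtained for the Navier--Stokes equations in \cite{CDP,CP}, using oscillations, which are not available for nonnegative solutions. Our use of Baire's theorem is familiar from convex integration; see for example \cite{DS}.

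Section~\ref{sec:2} collects kernel estimates and constructs a barrier for subthreshold measures. Section~\ref{sec:3} treats the case $I(F)<\infty$. Section~\ref{sec:4} contains the construction just described, and Section~\ref{sec:5} completes the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}
\label{sec:2}
From now on (F1) and (F2) are assumed. A number is \emph{dyadic} if it is an integer power of $2$. For dyadic $r$, let $\Q(r)$ be the family of cubes $r(j+[0,1)^N)$, $j\in\mathbb Z^N$.

The kernel $\Gamma$ is positive and even, has integral one, and satisfies $\Gamma(x,t)=t^{-N/\theta}\Gamma(t^{-1/\theta}x,1)$ and
\begin{equation}
\label{eq:ker}
\Gamma(x,t)+t^{\frac1\theta}|\nabla\Gamma(x,t)|+t|\partial_t\Gamma(x,t)|\le Ct\,(t^{\frac1\theta}+|x|)^{-N-\theta}
\end{equation}
(see \cite{BJ} for $\theta<2$). In particular,
\begin{equation}
\label{eq:time}
\|\Gamma(\cdot,t-s)-\Gamma(\cdot,t)\|_{L^1}\le Cs/t,\qquad0<s<t.
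\end{equation}
If $\int_Q\sigma=0$ and $\int_Q|\sigma|\le M|Q|$ for all $Q\in\Q(r)$, then subtracting a constant from the kernel on each cube gives
\begin{equation}
\label{eq:cancel}
\|S(t)\sigma\|_\infty\le CMrt^{-\frac1\theta},\qquad t\ge r^\theta.
\end{equation}

Define $f(y):=F(R_0)(y/R_0)^d$ for $y\le R_0$ and $f(y):=F(y)$ for $y\ge R_0$. Then $f$ is convex, $f(sy)\le s^df(y)$ for $0\le s\le1$, and $F-f$ is Lipschitz. We write $f'$ for the right derivative of $f$. Fix $y_0\ge\max\{R_0,1\}$ such that $F\le f(y_0)$ on $[0,y_0]$. Then
\begin{equation}
\label{eq:Ff}
f(y)-f(y_0)\le F(y)\le f(\max\{y,y_0\}),\qquad y\ge0.
\end{equation}
The function $V(y):=f(y)/y$ is strictly increasing, and
\begin{equation}
\label{eq:Psi}
\Psi(y):=\int_y^\infty\frac{ds}{f(s)}\le\frac{y}{(d-1)f(y)}.
\end{equation}

We use two standard facts. First, $F(y)+\ell y$ is nondecreasing for large $\ell$. Monotone iteration with the semigroup $e^{-\ell t}S(t)$ thus gives a minimal solution of (P) whenever there is a solution, and it does not depend on $T$. Second, bounded solutions with bounded data exist locally, are unique, and depend continuously on the data in $L^\infty$ on compact intervals of existence.

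\begin{lemma}
\label{lem:apriori}
If $u$ is a solution of {\rm(P)} in $\Pi_T$ and $0<T'<T$, then
$$
\sup_{Q\in\Q(1)}\Big(\mu(Q)+\int_0^{T'}\!\!\int_QF(u)\,dx\,dt\Big)<\infty.
$$
\end{lemma}
\begin{proof}
Define $u$ everywhere by the integral equation, and fix $t\in(T',T)$ such that $u(x,t)<\infty$ for almost all $x$. For such $x$, the function
$$
\varphi(s):=[S(t-s)u(s)](x)=[S(t)\mu](x)+\int_0^s[S(t-s')F(u(s'))](x)\,ds'
$$
is nondecreasing and absolutely continuous on $[0,t]$. By Jensen's inequality and \eqref{eq:Ff}, $\varphi'\ge f(\varphi)-f(y_0)$. Hence either $f(\varphi(T'))\le2f(y_0)$ or $\Psi(\varphi(T'))\ge(t-T')/2$, so $\varphi(T')$ is bounded independently of $x$. The lemma follows, since $\Gamma$ is bounded below on $\{|x|\le\sqrt N\}\times[t-T',t]$.
\end{proof}

The next lemma turns the subthreshold property into pointwise bounds. The concave changes of unknown in its proof are adapted from \cite{BCa,BCMR}; see \cite{KV} for related bounds for integral equations.

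\begin{lemma}
\label{lem:barrier}
Let $\mu$ be subthreshold and set $h:=y_0+S\mu$. There exist $\lambda\in(1,2]$, $A\ge1$, $T_*\in(0,1]$, and positive continuous functions $v,z$ on $\R^N\times(0,T_*]$ such that
\begin{gather}
\lambda\big(h+\G f(\lambda v)\big)\le v\le Ah,\label{eq:B1}\\
t\,f(\lambda v)\le Av,\label{eq:B2}\\
h+\G[f'(\lambda v)z]\le z\le Ah.\label{eq:B3}
\end{gather}
\end{lemma}
\begin{proof}
Let $w$ be a local solution with datum $\lambda_0\mu$, and choose $\sigma\in(1,2]$ with $\sigma^6\le\lambda_0$. Put $\nu:=d-1$ and $\mathcal P:=\partial_t+(-\Delta)^{\theta/2}$. Let $w^\eps$ and $h^\eps$ be the averages of $w(x+\cdot,t+\cdot)$ and $h(x+\cdot,t+\cdot)$ against a mollifier supported in $\{|x|<\eps\}\times(0,\eps)$. By Lemma~\ref{lem:apriori} they are smooth and bounded, with bounded derivatives, on $\R^N\times[0,T_*]$ for small $T_*$. We have $\mathcal Ph^\eps=0$ and, by Jensen's inequality, $\mathcal Pw^\eps\ge f(w^\eps)-f(y_0)$.

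We transform $w^\eps$ three times, using that $(-\Delta)^{\theta/2}\Theta(\mathbf w)\ge\nabla\Theta(\mathbf w)\cdot(-\Delta)^{\theta/2}\mathbf w$ for concave $\Theta$. First set $w_1:=w^\eps/\sigma+\sigma^5y_0+Mt$. By convexity, $f(w_1)\le f(w^\eps)/\sigma+C$ for $Mt\le1$, with $C$ independent of $M$ and $\eps$. Taking $M=C+f(y_0)$ and $T_*\le1/M$, we get $\mathcal Pw_1\ge f(w_1)$ and $w_1\ge\sigma^5h^\eps$.

Next set $w_2:=(w_1^{-\nu}+(Ah^\eps)^{-\nu})^{-1/\nu}$, where $A^{-\nu}=\sigma^{-4\nu}-\sigma^{-5\nu}$. Then $\sigma^4h^\eps\le w_2\le Ah^\eps$. Since $w_2$ is a concave function of $(w_1,h^\eps)$,
$$
\mathcal Pw_2\ge(w_2/w_1)^df(w_1)\ge f(w_2).
$$
Thus $\mathcal P(w_2/\sigma)\ge(1+\gamma)f(w_2/\sigma)$, where $\gamma:=\sigma^\nu-1$.

Finally let $X(y,t):=\Psi^{-1}(\Psi(y)+\gamma t)\le y$. This function is locally $C^{1,1}$ for $y>0$, and almost everywhere
$$
X_t=-\gamma f(X),\qquad X_y=\frac{f(X)}{f(y)},\qquad X_{yy}=\frac{f(X)(f'(X)-f'(y))}{f(y)^2}\le0.
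$$
Hence $w_3:=X(w_2/\sigma,t)$ satisfies $\mathcal Pw_3\ge f(w_3)$ and $w_3(0)\ge\sigma^3h^\eps(0)$. We apply Duhamel's formula and let $\eps\to0$ along a sequence for which $w^\eps\to w$ almost everywhere. By Fatou's lemma the limit $\bar w$ of $w_3$ satisfies
$$
\sigma^3h+\G f(\bar w)\le\bar w\le Ah,\qquad\Psi(\bar w)\ge\gamma t.
$$

Monotone iteration now gives solutions $v_2\le v_3\le\bar w$ of $v_j=\sigma^jh+\G f(v_j)$. They are bounded away from $t=0$, hence continuous. Set
$$
v:=\frac{v_2}{\sigma},\qquad z:=\frac{v_3-v_2}{\sigma^3-\sigma^2},\qquad\lambda:=\sigma^{\frac{\nu}{1+d}}\le\sigma.
$$
Then $\lambda f(\lambda v)\le\lambda(\lambda/\sigma)^df(v_2)=f(v_2)/\sigma$, which gives \eqref{eq:B1}. Since $\lambda v\le v_2$, after enlarging $A$ we obtain \eqref{eq:B2} from \eqref{eq:Psi}, and \eqref{eq:B3} from $f(v_3)-f(v_2)\ge f'(v_2)(v_3-v_2)$.
\end{proof}

For subthreshold $\mu$ and $0\le\psi\in L^\infty(\R^N)$, we denote by $u_\psi$ the minimal solution with datum $\mu+\psi$.

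\begin{lemma}
\label{lem:stab}
Let $\mu$ be subthreshold and $K\ge1$. There exist $\ell>0$ and $T_K\le\min\{T_*,1/\ell\}$ such that the following hold for $0<t\le T_K$.
\begin{itemize}
\item[{\rm(i)}] If $0\le y,y'\le v+K$, then $F(y)\le f(\lambda v)+\ell$ and $|F(y)-F(y')|\le(f'(\lambda v)+\ell)|y-y'|$.
\item[{\rm(ii)}] The operator $\mathcal L\varphi:=\G[(f'(\lambda v)+\ell)\varphi]$ satisfies $\mathcal Lz\le(1-\frac1{2A})z$.
\item[{\rm(iii)}] If $0\le\psi\le K-1$, then $u_\psi$ exists and is the only solution with datum $\mu+\psi$ lying below $v+K$. If also $0\le\psi'\le K-1$, then $|u_\psi-u_{\psi'}|\le2A\|\psi-\psi'\|_\infty z$.
\end{itemize}
\end{lemma}
\begin{proof}
Assertion (i) holds because $v+K\le\max\{\lambda v,\lambda K/(\lambda-1)\}$. Take $T_K\le1/(2A\ell)$. By \eqref{eq:B3}, $\mathcal Lz\le z-h+\ell Ath\le z-h/2$, which gives (ii). By (i), (ii), and \eqref{eq:B1}, the map $u\mapsto S(\mu+\psi)+\G F(u)$ preserves $\{0\le u\le v+K\}$ and is a contraction there for the norm $\|u/z\|_\infty$. The minimal solution lies below the fixed point, so the two coincide. The last estimate follows from (ii) and $z\ge1$.
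\end{proof}

\section{A Sufficient Condition for Uniqueness}
\label{sec:3}
\begin{theorem}
\label{thm:unique}
If $I(F)<\infty$, then {\rm(P)} has at most one solution in $\Pi_T$.
\end{theorem}
\begin{proof}
Write $p=p_\theta$. By scaling and \eqref{eq:ker}, the set $\{(x,t):\Gamma(x,t)>y\}$ has measure $Cy^{-p}$. Together with \eqref{eq:ker}, this shows that for $Q\in\Q(1)$, $E\subset Q\times(0,T)$, and $s\ge0$,
$$
\iint_{E\cap\{t>s\}}\Gamma(x-x',t-s)\,dx\,dt\le C|E|^{1-\frac1p}(1+\operatorname{dist}(x',Q))^{-N-\theta}.
$$
Consequently, if $g\ge0$, $t'\le T$, and $E\subset Q\times(0,t')$, then for any $\mu\in\mathcal M$,
\begin{equation}
\label{eq:weak}
\iint_E(S\mu+\G g)\le C|E|^{1-\frac1p}\sup_{Q'\in\Q(1)}\Big(\mu(Q')+\int_0^{t'}\!\!\int_{Q'}g\Big).
\end{equation}

Let $u_1,u_2$ be solutions, $u:=u_1+u_2$, and $T'<T$. By Lemma~\ref{lem:apriori} and \eqref{eq:weak}, the set $\{u>y\}\cap(Q\times(0,T'))$ has measure at most $Cy^{-p}$, uniformly in $Q$. The function $g:=|F(u_1)-F(u_2)|$ satisfies
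$$
g\le(f'(u)+C)\,\G g\le\Big(C+\sum_{j\ge0}f'(2^{j+1})\1_{\{u>2^j\}}\Big)\G g.
$$
Suppose that $g=0$ before time $t_0\ge0$. For $t_0+s\le T'$ let $M_s:=\sup_Q\int_{t_0}^{t_0+s}\int_Qg$, which is finite. By \eqref{eq:weak},
$$
M_s\le CM_s\Big(s^{1-\frac1p}+\sum_{j\ge0}f'(2^{j+1})\min\{s,2^{-jp}\}^{1-\frac1p}\Big).
$$
Since $f'(y)\le f(2y)/y$ and $I(F)<\infty$, we have $\sum_jf'(2^{j+1})2^{-j(p-1)}<\infty$. The bracket therefore tends to $0$ as $s\to0$, and $M_s=0$ for all $s$ below a bound independent of $t_0$. After finitely many steps, $g=0$ in $\Pi_{T'}$, so $u_1=u_2$ there.
\end{proof}

\section{Removal of Initial Mass}
\label{sec:4}
In this section $I(F)=\infty$, the measure $\mu$ is subthreshold, and $v,z,\lambda,A$ are as in Lemma~\ref{lem:barrier}. Let $\mathcal A_T$ be the set of $0\le\psi\in L^\infty(\R^N)$ for which $u_\psi$ exists and is regular in $\Pi_T$.

\begin{proposition}
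\label{prop:amp}
There exists $\kappa=\kappa(N,\theta,\lambda)\in(0,1)$ with the following property. Let $\psi\in\mathcal A_T$, and let $\Omega$ be a finite union of cubes of $\Q(1)$. Then there are $\psi_i\in\mathcal A_T$ such that $u_{\psi_i}\to u_\psi$ in $X_T$, $\psi_i=\psi$ outside $\Omega$, and
$$
\int_Q\psi_i\le(1-\kappa)\int_Q\psi\qquad\text{for all }Q\in\Q(1),\ Q\subset\Omega.
$$
\end{proposition}

\subsection{A linear lemma}
We first construct initial data whose linear evolution descends through prescribed levels $U_n>\dots>U_0$ at prescribed times, in the presence of a small source $b$.

\begin{lemma}
\label{lem:lin}
Let $0<\eta\le1/20$ and $\delta:=\eta/2500$. There exist $\alpha\in(0,1)$ and $\Lambda\in(0,1/16]$, depending only on $N,\theta,\eta$, with the following property. Let $R$ be dyadic, $n\ge1$, and
\begin{equation}
\label{eq:e}
e_0\ge\delta,\qquad\frac12\le\frac{e_{k}}{e_{k-1}}\le2\quad(1\le k\le n),\qquad\sum_{k=0}^ne_k\le5\delta.
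\end{equation}
Set $U_k:=1-e_0+e_k+5\sum_{j=1}^ke_j$, so that $1=U_0<\dots<U_n\le1+\eta$, and
$$
t_k:=\Lambda^kR^\theta,\qquad I_0:=(t_1,\infty),\qquad I_k:=(t_{k+1},t_k]\quad(1\le k<n),\qquad I_n:=(0,t_n].
$$
To each bounded function $b$ on $\R^N\times(0,\infty)$ satisfying
\begin{equation}
\label{eq:b}
\int_{I_k}\|b(t)\|_\infty\,dt\le\alpha e_k,\qquad0\le k\le n,
\end{equation}
one can assign a function $\Phi=\Phi[b]$ on $\R^N$ such that:
\begin{itemize}
\item[{\rm(i)}] $|\Phi-1|\le\eta$, and for each $x$, $\Phi[b](x)$ is an affine function of the integrals of $b$ over finitely many fixed bounded sets;
\item[{\rm(ii)}] $S\Phi+\G b\le U_k-e_k/2$ in $\R^N\times I_k$ for $0\le k\le n$;
\item[{\rm(iii)}] for $B\in\Q(R)$ and $1\le k\le n$, there is $B_k\subset B$ with $|B_k|\ge|B|/2$ and
$$
S(\Phi\1_B)+\G b\ge U_{k-1}+e_k\quad\text{in }B_k\times(t_{k+1},2t_{k+1}).
$$
\end{itemize}
\end{lemma}
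\begin{proof}
Let $q$ be a small dyadic number with $q^\theta\le1/4$. Set $\Lambda:=q^{2\theta}$, $r_k:=q^{2k+1}R=qt_k^{1/\theta}$, and $c_k:=U_k-e_k$. For $1\le k\le n$, choose a dyadic $\beta_k\in[24e_k/\eta,48e_k/\eta)$. Then $\sum_k\beta_k\le1/10$. The holes are the slabs
$$
E_k:=\{x:\ x_1\in[0,\beta_kr_k)+r_k\mathbb Z\},\qquad\mathcal E_k:=E_1\cup\dots\cup E_k.
$$
For $Q\in\Q(r_k)$ put $\gamma_Q:=5e_k+|Q|^{-1}\int_{I_k}\int_Qb\in[4e_k,6e_k]$, and define
$$
\sigma_k:=\sum_{Q\in\Q(r_k)}\gamma_Q\frac{|Q|}{|Q\cap\mathcal E_k|}\1_{Q\cap\mathcal E_k}\ge0,\qquad\Phi:=c_n-\sum_{k=1}^n\sigma_k.
$$

Let $x\in\mathcal E_n$, and let $i$ be the least index with $x\in E_i$. Then $\sigma_k(x)=0$ for $k<i$. If $k\ge i$ and $x\in Q\in\Q(r_k)$, then $|Q\cap E_i|\ge\min\{1,\beta_ir_i/r_k\}|Q|$, because two dyadic intervals with a common point are nested. Hence
$$
\sum_k\sigma_k(x)\le\sum_{k\ge i}6e_k\Big(1+\frac{q^{2(k-i)}}{\beta_i}\Big)\le30\delta+\frac\eta4\sum_{k\ge i}(2q^2)^{k-i}\le30\delta+\frac\eta2.
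$$
Since $|c_n-1|\le25\delta$, assertion (i) follows.

Let $t\in I_k$. Since $c_n=c_k+5\sum_{j>k}e_j$, at time $t$ we have
$$
S\Phi+\G b=c_k-S(t)\sum_{j\le k}\sigma_j+\G[b\1_{I_k}]+\sum_{j>k}Z_j,
$$
where
$$
Z_j:=S(t)\Big(5e_j-\sigma_j+\int_{I_j}b(s)\,ds\Big)+\int_{I_j}\big(S(t-s)-S(t)\big)b(s)\,ds.
$$
On each cube of $\Q(r_j)$, the function in the first bracket has mean zero and mean modulus at most $12e_j$. For $j>k$ we have $t>t_{k+1}\ge t_j$, so \eqref{eq:time} and \eqref{eq:cancel} give
$$
|Z_j|\le Ce_j\Big(\frac{r_j}{t^{1/\theta}}+\alpha\frac{t_j}{t}\Big)\le C(q+\alpha)2^{j-k}4^{k-j}e_k.
$$
Thus, for small $q$ and $\alpha$,
\begin{equation}
\label{eq:two}
\Big|S\Phi+\G b-c_k+S(t)\sum_{j\le k}\sigma_j\Big|\le\frac{e_k}2,\qquad t\in I_k.
\end{equation}
This proves (ii).

Now let $1\le k\le n$ and $t_{k+1}<t<2t_{k+1}$. For $1\le j\le k$ set
$$
\xi_j:=t_{k+1}^{1/\theta}/r_j=q^{2(k-j)+1},\qquad d_j:=\xi_j^{\theta/(2+2\theta)}r_j.
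$$
Let $B_k$ consist of the points $x\in B$ with $\operatorname{dist}(x,B^c)\ge R/(8N)$ and $\operatorname{dist}(x,E_j)\ge d_j$ for all $j\le k$. For small $q$,
$$
\frac{|B\setminus B_k|}{|B|}\le\frac14+\sum_{j\le k}\Big(\beta_j+\frac{2d_j}{r_j}\Big)\le\frac12.
$$
By \eqref{eq:ker}, the integral of $\Gamma(x,t)$ in $x_2,\dots,x_N$ is at most $Ct|x_1|^{-1-\theta}$. On $B_k$ we therefore have
$$
S(t)\1_{E_j}\le Ct\beta_jr_j\sum_{i\ge0}(d_j+ir_j)^{-1-\theta}\le C\beta_j\xi_j^{\theta/2}\le\frac{Cq^{\theta/2}}{\eta}(2q^\theta)^{k-j}e_k,
$$
and also $S(t)\1_{B^c}\le C\Lambda^{k+1}\le C\Lambda e_k/\delta$. For small $q$ it follows that $S(t)\1_{\mathcal E_k}+2S(t)\1_{B^c}\le e_k$ on $B_k$. Since $\sum_{j\le k}\sigma_j\le\1_{\mathcal E_k}$ and $\Phi\le2$, \eqref{eq:two} yields
$$
S(\Phi\1_B)+\G b\ge c_k-2e_k=c_{k-1}+3e_k\ge U_{k-1}+e_k
$$
on $B_k$. This proves (iii).
\end{proof}

\subsection{Production of mass in a short time}
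\begin{lemma}
\label{lem:short}
There exist $\kappa=\kappa(N,\theta,\lambda)\in(0,1)$ and $C_*=C_*(N,\theta)\ge1$ with the following property. Let $0\le\psi\le K$, where $K\ge y_0$, let $\Omega$ be a finite union of cubes of $\Q(1)$, and let $\varrho\le1$ be dyadic. For every large $H$ there exist $\tau>0$, a bounded $\tilde\psi\ge0$ equal to $\psi$ outside $\Omega$, and a solution $u$ in $\Pi_\tau$ with datum $\mu+\tilde\psi$, such that:
\begin{itemize}
\item[{\rm(i)}] $\int_Q\tilde\psi\le(1-\kappa)\int_Q\psi$ for all $Q\in\Q(\varrho)$ with $Q\subset\Omega$;
\item[{\rm(ii)}] as $H\to\infty$, we have $\tau\to0$ and $\int_Q\tilde\psi+\int_0^\tau\!\int_QF(u)\to\int_Q\psi$ for these $Q$;
\item[{\rm(iii)}] the function $W:=S\tilde\psi+\G[(F(u)-f(v))_+]$ is bounded, $u\le v+W$, and $W(x,t)\le C_*K$ whenever $t=\tau$ or $x\notin\Omega$.
\end{itemize}
\end{lemma}
\begin{proof}
Set $\eta:=(\lambda-1)/20$, so that $1/\lambda\le1-10\eta$ and $1+\eta\le\lambda$. Let $\delta,\alpha,\Lambda$ be as in Lemma~\ref{lem:lin}. In this proof $c$ and $C$ depend only on $N,\theta,\lambda$. A number $\eps\in(0,1)$ will be taken small in terms of these constants. The symbol $o(1)$ refers to $H\to\infty$ with everything else fixed.

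\medskip\noindent
\emph{Step 1: levels and scales.}
Choose $n\ge1$ with $\Lambda^nf(2H)\le f(H)$. For a probability vector $\pi=(\pi_0,\dots,\pi_n)$, the numbers
$$
e_k:=\delta\Big(2^{-k}+\sum_{j=0}^n2^{-|j-k|}\pi_j\Big)\ge\delta\pi_k
$$
satisfy \eqref{eq:e}, and they determine levels $U_k$ which depend continuously on $\pi$. By Brouwer's theorem we can choose $\pi$ so that
$$
\pi_k=\frac{\Lambda^kf(HU_k)}{\Sigma},\qquad\Sigma:=\sum_{j=0}^n\Lambda^jf(HU_j)\ge f(H).
$$
Note that $\pi_n\le\pi_0$, so $\pi_n\le1/2$. Let $J:=\int_1^\infty f(\min\{y,H\})y^{-p_\theta-1}\,dy$. Choose a dyadic $R$ such that, with $m:=HR^N$,
\begin{equation}
\label{eq:eps}
\frac\eps4<\eps_1+\eps_2\le\eps,\qquad\eps_1:=\frac{R^\theta\Sigma}H,\qquad\eps_2:=R^\theta H^{\frac\theta N}J=m^{\frac\theta N}J.
\end{equation}
Since $I(F)=\infty$, we have $J\to\infty$ and so $m\to0$. This is the only place where the hypothesis $I(F)=\infty$ is used. Choose a dyadic $L$ with $2^{-N}m<KL^N\le m$, and set $\tau:=L^\theta$. Then $\tau\to0$ and $R/L\to0$. We use the notation $t_k,I_k$ of Lemma~\ref{lem:lin}. By \eqref{eq:B2} and the strict monotonicity of $V$,
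\begin{equation}
\label{eq:tstar}
v(x,t)\le H\qquad\text{if }t\ge t_*:=\frac{AH}{f(\lambda H)}.
\end{equation}

\medskip\noindent
\emph{Step 2: the blocks.}
Fix $M$ with $\int_{|x|<M}\Gamma(x,1)\,dx\ge1-\eta$. To make room for the singularities of $\mu$, define
$$
v^*(x):=\sup\{v(x',t):\ 0<t\le T_*,\ |x'-x|<Mt^{1/\theta}\},\qquad D:=(1-2\eta)\min\{1,v^*/H\}.
$$
Then
\begin{equation}
\label{eq:SD}
SD\ge(1-3\eta)\min\{1,v/H\}.
\end{equation}
By \eqref{eq:B1}, Lemma~\ref{lem:apriori}, and the Hardy--Littlewood maximal theorem, $v^*<\infty$ almost everywhere. Hence $\zeta:=(\int D(x)(1+|x|)^{-N-\theta}dx)^{1/2}=o(1)$. For $B\in\Q(R)$ with centre $x_B$, set
$$
\zeta_B:=\frac1{|B|}\int D(x)\Big(1+\frac{|x-x_B|}R\Big)^{-N-\theta}dx,
$$
and call $B$ \emph{good} if $\zeta_B\le\zeta$. Since $\sum_{B\subset\Omega}|B|\zeta_B\le C_\Omega\zeta^2$, the cubes in $\Omega$ which are not good have total measure $o(1)$. By \eqref{eq:ker}, every good cube satisfies
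\begin{equation}
\label{eq:good}
\int_BS(t)D=\int D\,S(t)\1_B\le C\zeta|B|,\qquad0<t\le R^\theta.
\end{equation}

We call the cubes of $\Q(L)$ \emph{cells}. In the rest of the proof, $Q$ denotes a cube of $\Q(\varrho)$ contained in $\Omega$. For large $H$, at least half of the cells in each $Q$ contain a good cube inside their concentric cube of side $L/2$. Select
$$
n_Q:=\Big\lfloor\frac1{4m}\int_Q\psi\Big\rfloor\le\frac14\Big(\frac\varrho L\Big)^N
$$
of these cells, and one such good cube in each. The selected cells are \emph{occupied}, the selected cubes are the \emph{blocks}, and $\B$ is the union of all blocks.

Let $\bar\psi:=2K+2H\1_\B$. By \eqref{eq:ker}, for $t\le\tau$ the blocks outside a cell $\mathcal C$ contribute at most $Cm\tau\sum_{j\in\mathbb Z^N\setminus\{0\}}(L|j|)^{-N-\theta}\le CK$ to $S(t)\bar\psi$ in $\mathcal C$. Also $K\le m\tau^{-N/\theta}$. Thus there is $C_0=C_0(N,\theta)\ge1$ such that, in $\mathcal C\times(0,\tau]$,
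\begin{equation}
\label{eq:bar}
2S\bar\psi\le C_0K+4HS\1_{\B\cap\mathcal C},\qquad2S\bar\psi\le C_0mt^{-\frac N\theta}.
\end{equation}
Define the ceiling
$$
U(t):=\begin{cases}HU_k&\text{if }t\in I_k,\ 1\le k\le n,\\ \min\{H,\ \eta^{-1}C_0mt^{-N/\theta}\}&\text{if }t_1<t\le\tau.\end{cases}
$$
Then $K\le U\le2H$, and $t_kf(HU_k)/H=\eps_1\pi_k$. Substituting $y=\eta^{-1}C_0mt^{-N/\theta}$ on $(t_1,\tau)$, we get
\begin{equation}
\label{eq:VU}
\frac1{2H}\int_0^\tau f(U)\,dt\le\int_0^\tau V(U)\,dt\le\eps_1+Cm^{\frac\theta N}\Big(\frac{f(H)}{H^{p_\theta}}+\int_1^H\frac{f(y)}{y^{p_\theta+1}}\,dy\Big)\le C\eps.
\end{equation}

\medskip\noindent
\emph{Step 3: the fixed point.}
There are two unknowns. One is the source $g$. The other is an auxiliary function $a$, which makes the holes shallower where subtracting $D$ has already lowered the solution.

Call $k\in\{1,\dots,n\}$ \emph{active} if $t_{k+1}\ge t_*$. Let $\bar a:=\alpha e_k/(2t_{k+1})$ on $\B\times(t_{k+1},2t_{k+1})$ for active $k$, and $\bar a:=0$ elsewhere. Let $\mathcal K$ be the set of pairs $(g,a)$ of measurable functions on $\Pi_\tau$ with
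$$
0\le g\le\bar g:=f(\max\{v,U\}),\qquad0\le a\le\bar a.
$$
For $(g,a)\in\mathcal K$, put $b:=H^{-1}g\1_{\{v\le U\}}-a$, extended by zero for $t>\tau$. The integral in \eqref{eq:b} is at most $\eps_1\pi_k+\alpha e_k/2$ for $k\ge1$, and at most $C\eps$ for $k=0$. So \eqref{eq:b} holds for small $\eps$, and $\Phi=\Phi[b]$ is defined. Set
$$
\tilde\psi:=\begin{cases}H(\Phi-D)&\text{on }\B,\\ \chi_Q&\text{on }Q\setminus\B,\\ \psi&\text{outside }\Omega,\end{cases}
\qquad
\chi_Q:=\frac1{|Q\setminus\B|}\Big(\int_Q\psi-\int_{Q\cap\B}\tilde\psi-\int_0^\tau\!\!\int_Qg\Big)_+,
$$
and
$$
u:=S(\mu+\tilde\psi)+\G g,\qquad P:=S\mu+\G[g\1_{\{v>U\}}],\qquad Y:=SD-\frac PH-\G a.
$$
By \eqref{eq:B1}, $P\le v/\lambda$. We have $\chi_Q\le2K$ and $\Phi-D\ge\eta$, so $0\le\tilde\psi\le\bar\psi$. Once $\eta H\ge2K$, for every block $B$,
\begin{equation}
\label{eq:id}
\frac uH=S\Big(\frac{\tilde\psi}H+D\Big)+\G b-Y,\qquad\Phi\1_B\le\frac{\tilde\psi}H+D\le\Phi.
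\end{equation}

By \eqref{eq:Ff}, the formula
$$
(g,a)\longmapsto\Big(F\big(\min\{u,\max\{v,U\}\}\big),\ \ \bar a\min\{1,Y_+/e_k\}\Big),\qquad t\in I_k,
$$
defines a map of $\mathcal K$ into itself. Give $\mathcal K$ the weak$^*$ topology of $(g/\bar g,a)\in L^\infty(\Pi_\tau)^2$. Then $\mathcal K$ is convex, compact, and metrizable. The function $\G\bar g$ is finite everywhere, and $\bar g$ is integrable on each $Q\times(0,\tau)$. By Lemma~\ref{lem:lin}\,(i), convergence in $\mathcal K$ thus implies bounded pointwise convergence of $\tilde\psi$, and pointwise convergence of $u$ and $Y$. The map is therefore continuous, and the Schauder--Tychonoff theorem gives a fixed point $(g,a)$, which we keep from now on.

\medskip\noindent
\emph{Step 4: $u$ is a solution.}
We show that $u\le\max\{v,U\}$, which implies $g=F(u)$.

At points where $v>H$, we use \eqref{eq:SD}, \eqref{eq:VU}, and $\tilde\psi\le H(\Phi-D)$. For small $\eps$ they give
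\begin{equation}
\label{eq:high}
u\le P+H(1+\eta-SD)+\int_0^\tau f(U)\,dt\le\frac v\lambda+5\eta H\le v.
\end{equation}

At points where $v\le H$, \eqref{eq:SD} gives $SD\ge P/H$. We claim that
\begin{equation}
\label{eq:Y}
Y\ge0\ \text{ on }\{v\le H,\ t\le t_1\},\qquad Y\ge-C\zeta\ \text{ on }\{v\le H\},\qquad\int_0^\tau\!\!\int_Ba\le C\zeta|B|
\end{equation}
for every block $B$. This is clear if no index is active, since then $a=0$. Otherwise $t_*<t_1$, and $a$ vanishes unless $t_*<t<t_1/2$. By \eqref{eq:tstar} we have $v\le H\le U$ for $t_*\le t\le t_1$. For these $t$,
$$
Y(t)=S(t-t_*)Y(t_*)-\int_{t_*}^tS(t-s)a(s)\,ds,\qquad Y(t_*)\ge0.
$$
At the fixed point, $a$ is the product of $Y$ and a bounded nonnegative function. The maximum principle for bounded solutions gives $Y\ge0$ on $\R^N\times[t_*,t_1]$, which proves the first claim. In particular $[\G a](t_1)\le S(t_1)D$. Integrating this over $B$, and using \eqref{eq:good} and $S(s)\1_B\ge c$ on $B$ for $s\le R^\theta$, we obtain the third claim. The third claim and \eqref{eq:ker} give $\|[\G a](t)\|_\infty\le\|[\G a](t_1)\|_\infty\le C\zeta$ for $t\ge t_1$, which proves the second.

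For large $H$ we have $C\zeta\le\delta/2\le e_0/2$. Then \eqref{eq:id}, \eqref{eq:Y}, and Lemma~\ref{lem:lin}\,(ii) show that
\begin{equation}
\label{eq:low}
u\le HU_k\qquad\text{on }\{v\le H,\ t\in I_k\},\quad0\le k\le n.
\end{equation}

Next let $W:=S\tilde\psi+\G[(g-f(v))_+]$. This function is bounded, and $u\le v/\lambda+W$. Consider a point where $g>f(v)$. Since $v\ge y_0$, \eqref{eq:Ff} shows that $u>v$, $U>v$, and $g=f(\min\{u,U\})\le V(U)u$ there. Moreover $u\le u/\lambda+W$, so $u\le W/\eta$. Hence, everywhere,
\begin{equation}
\label{eq:excess}
(g-f(v))_+\le\min\{\eta^{-1}V(U)W,\ f(W/\eta)\}.
\end{equation}
Iterating the inequality $W\le S\bar\psi+\G[\eta^{-1}V(U)W]$ and using \eqref{eq:VU}, we obtain for small $\eps$
\begin{equation}
\label{eq:W}
W\le\exp\Big(\eta^{-1}\int_0^\tau V(U)\,dt\Big)S\bar\psi\le2S\bar\psi.
\end{equation}
Thus $u\le\max\{v,W/\eta\}\le\max\{v,\eta^{-1}C_0mt^{-N/\theta}\}$ by \eqref{eq:bar}. Together with \eqref{eq:high} and \eqref{eq:low}, this gives $u\le\max\{v,U\}$. So $u$ is a solution with datum $\mu+\tilde\psi$. Assertion (iii) follows from \eqref{eq:bar} and \eqref{eq:W}, with $C_*=2^NC_0$.

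\medskip\noindent
\emph{Step 5: proof of} (ii).
By \eqref{eq:bar}, \eqref{eq:VU}, \eqref{eq:excess}, and \eqref{eq:W}, every occupied cell $\mathcal C$ satisfies
$$
\int_0^\tau\!\!\int_{\mathcal C}(g-f(v))_+\le C\eps(C_0KL^N+4m)\le m
$$
for small $\eps$. We now fix $\eps$. In the other cells $(g-f(v))_+\le f(C_0K/\eta)$. By \eqref{eq:B1}, $\int_0^\tau\!\int_Qf(v)=o(1)$. Therefore
$$
\int_{Q\cap\B}\tilde\psi+\int_0^\tau\!\!\int_Qg\le3mn_Q+o(1)\le\int_Q\psi+o(1),
$$
and (ii) follows from the definition of $\chi_Q$.

\medskip\noindent
\emph{Step 6: proof of} (i).
Let $\mathcal C$ be an occupied cell with block $B$, and set $m':=\int_0^\tau\!\int_{\mathcal C}F(u)$. We prove two lower bounds for $m'$, both uniform in $\mathcal C$.

For $1\le k\le n$, let $\vartheta_k$ be the proportion of $B\times(t_{k+1},2t_{k+1})$ on which $Y>e_k$. By \eqref{eq:id} and Lemma~\ref{lem:lin}\,(iii), $u\ge HU_{k-1}$ on a proportion at least $1/2-\vartheta_k$ of this set. Hence
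$$
m'\ge m\sum_{k=1}^n\Big(\frac12-\vartheta_k\Big)\omega_k,\qquad\omega_k:=\frac{t_{k+1}f(HU_{k-1})}H=\Lambda^2\eps_1\pi_{k-1}\le Ce_k.
$$
For active $k$ we have $a=\bar a$ where $Y>e_k$, so \eqref{eq:Y} gives $\sum_{k\ \mathrm{active}}\vartheta_k\omega_k\le C\zeta$. For any $k$, the inequality $Y\le SD$ and \eqref{eq:good} give $\vartheta_k\omega_k\le C\vartheta_ke_k\le C\zeta$. For inactive $k$ we also have
$$
\omega_k\le\frac{t_{k+1}f(\lambda H)}H=A\frac{t_{k+1}}{t_*},\qquad t_{k+1}<t_*.
$$
Therefore $\sum_k\vartheta_k\omega_k\le C\zeta+\sum_{i\ge0}\min\{C\zeta,A\Lambda^i\}=o(1)$. Since $\pi_n\le1/2$, we conclude that
\begin{equation}
\label{eq:gain1}
m'\ge m\big(\Lambda^2\eps_1/4-o(1)\big).
\end{equation}

For the second bound, let $R^\theta\le t\le(L/4)^\theta$ and $|x-x_B|<t^{1/\theta}$. Then $x\in\mathcal C$. Since $\tilde\psi\ge\eta H$ on $B$, we have $u(x,t)\ge c_1mt^{-N/\theta}$ for some $c_1=c_1(N,\theta,\lambda)\in(0,1)$. The variable $y=c_1mt^{-N/\theta}$ covers the interval $[8^NK,c_1H]$, on which $F=f$. Hence
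\begin{equation}
\label{eq:gain2}
m'\ge cm^{p_\theta}\int_{8^NK}^{c_1H}\frac{f(y)}{y^{p_\theta+1}}\,dy
\ge cm^{p_\theta}\Big(J-\int_1^{8^NK}\frac{f(y)}{y^{p_\theta+1}}\,dy-C\frac{f(H)}{H^{p_\theta}}\Big)
\ge cm\big(\eps_2-C\eps_1-o(1)\big).
\end{equation}
Here we used $m\to0$ and $m^{\theta/N}f(H)H^{-p_\theta}=R^\theta f(H)/H\le\eps_1$.

By \eqref{eq:eps}, \eqref{eq:gain1}, and \eqref{eq:gain2}, $m'\ge c\eps m$ for large $H$. There are finitely many cubes $Q$, so for large $H$ each of them satisfies $8mn_Q\ge\int_Q\psi$. By the definition of $\chi_Q$,
$$
\int_Q\tilde\psi\le\max\Big\{2mn_Q,\ \int_Q\psi-c\eps mn_Q\Big\}\le\max\Big\{\frac12,\ 1-\frac{c\eps}8\Big\}\int_Q\psi.
$$
This proves (i).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:amp}}
Let $K:=\max\{y_0,\|\psi\|_\infty\}$. We apply Lemma~\ref{lem:short} with $\varrho=2^{-i}$, and obtain $\tau_i$, $\psi_i$, and $u_i$. We take $H$ so large that $\tau_i\le1/i$ and the absolute errors in Lemma~\ref{lem:short}\,(ii), summed over all $Q\subset\Omega$, are at most $1/i$. It remains to show that $\psi_i\in\mathcal A_T$ for large $i$ and that $u_{\psi_i}\to u_\psi$.

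We use Lemma~\ref{lem:stab} with $K':=C_*K+1$ in place of $K$, and fix any $0<T'\le\min\{T_{K'},T\}$. If $0\le w\le v+K'$ for $\tau_i\le t\le T'$, then Lemma~\ref{lem:short}\,(iii) and \eqref{eq:B1} give
$$
S(t-\tau_i)u_i(\tau_i)+\int_{\tau_i}^tS(t-s)F(w(s))\,ds\le S\mu+\G f(\lambda v)+C_*K+\ell t\le v+K'.
$$
So the contraction argument of Lemma~\ref{lem:stab} continues $u_i$ up to time $T'$. We have $u_\psi\le v+K'$, and
\begin{equation}
\label{eq:unif}
u_i\le v+K'\qquad\text{outside }\Omega\times(0,\tau_i).
\end{equation}
Since $u_i-v$ is bounded above, Lemma~\ref{lem:stab}\,(iii) and the uniqueness of bounded solutions show that $u_i=u_{\psi_i}$.

Set $d_i:=|u_i-u_\psi|$. For $t>\tau_i$ we have $d_i\le(A+K')z$ and
$$
d_i\le|E_i|+\mathcal L[d_i\1_{\{t>\tau_i\}}],\qquad E_i:=S(\psi_i-\psi)+\G\big[(F(u_i)-F(u_\psi))\1_{\{t<\tau_i\}}\big].
$$
We check that $E_i\to0$ pointwise. The contributions of $F(u_\psi)$, and of $F(u_i)$ outside $\Omega$, are bounded by $\G[(f(\lambda v)+\ell)\1_{\{t<\tau_i\}}]$, which tends to $0$. The remaining part tends to $0$ by the choice of $H$ and the uniform continuity of $\Gamma$ away from $t=0$. By Fatou's lemma, $d_\infty:=\limsup_id_i$ satisfies $d_\infty\le\mathcal Ld_\infty$. Lemma~\ref{lem:stab}\,(ii) now gives $d_\infty=0$. The functions $u_i$ are uniformly bounded for $T'/2\le t\le T'$, so the $u_i(\cdot,T')$ are equicontinuous. Hence $d_i(\cdot,T')\to0$ locally uniformly.

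To control large $|x|$, let
$$
\beta(r):=\sup\{d_i(x,t)/z(x,t):\ |x|>r,\ 0<t\le T',\ \tau_i<T'/2\}.
$$
By \eqref{eq:unif} this is finite once $\Omega\subset\{|x|\le r\}$. For such $r$,
$$
d_i\le S|\psi_i-\psi|+\G\big[|F(u_i)-F(u_\psi)|\1_{\{|x|\le r\}}\big]+\Big(1-\frac1{2A}\Big)\beta(r)z.
$$
The first two terms are potentials of measures carried by $\{|x|\le r\}$, with masses bounded independently of $i$. By \eqref{eq:ker} they tend to $0$ as $|x|\to\infty$, uniformly in $i$ and $t$. Since $z\ge1$, we get $\beta(\infty)\le(1-\frac1{2A})\beta(r)$, and so $\beta(\infty)=0$.

Since $z(\cdot,T')$ is bounded, it follows that $\|d_i(T')\|_\infty\to0$. By continuous dependence, $\psi_i\in\mathcal A_T$ for large $i$, and $u_{\psi_i}\to u_\psi$ uniformly on $\R^N\times[T',T]$. As $T'$ can be arbitrarily small, the proof is complete. \qed

\section{Proof of the Main Theorem}
\label{sec:5}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
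Assertion (ii) is Theorem~\ref{thm:unique}. To prove (i), define on $X_T$ the upper semicontinuous function
$$
\Theta(u):=\inf_{0<s<T}[S(T-s)u(s)](0),
$$
and set $\Theta_\mu:=[S(T)\mu](0)$. A regular solution with datum $\mu'$ satisfies $\Theta(u)=[S(T)\mu'](0)$.

Conversely, suppose that $u\in X_T$, $u\ge S\mu$, and $\Theta(u)\le\Theta_\mu$. We claim that $u$ solves (P). By \eqref{eq:X}, $S(t-s)u(s)-S(t)\mu$ decreases, as $s\downarrow0$, to a function $\xi(t)\ge0$, and $u=S\mu+\G F(u)+\xi$. For $t<T$ we have $[S(T-t)\xi(t)](0)\le\Theta(u)-\Theta_\mu\le0$. Hence $\xi=0$ almost everywhere, as claimed.

Let $Z$ be the closure of $\{u_\psi:\psi\in\mathcal A_T\}$ in $X_T$. Every $u\in Z$ satisfies $u\ge S\mu$. The set of solutions of (P) that lie in $Z$ is therefore
$$
Z_0:=\bigcap_{k\ge1}O_k,\qquad O_k:=\{u\in Z:\ \Theta(u)<\Theta_\mu+1/k\}.
$$
Each $O_k$ is open in $Z$. To see that it is dense, let $\psi\in\mathcal A_T$, and apply Proposition~\ref{prop:amp} $j$ times with $\Omega=[-j,j)^N$. This gives $\psi'\in\mathcal A_T$, with $u_{\psi'}$ as close to $u_\psi$ as we wish, such that
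$$
\Theta(u_{\psi'})-\Theta_\mu=[S(T)\psi'](0)\le\|\psi\|_\infty\Big((1-\kappa)^j\sum_{Q\in\Q(1)}\sup_Q\Gamma(\cdot,T)+\int_{\Omega^c}\Gamma(x,T)\,dx\Big).
$$
The right-hand side is less than $1/k$ for large $j$. By Baire's theorem, $Z_0$ is a dense $G_\delta$ subset of $Z$. By Lemma~\ref{lem:stab}\,(iii), each bounded $\psi\ge0$ belongs to $\mathcal A_T$ for small $T$. This proves (2).

In particular $Z\ne\emptyset$ for small $T$. If $\psi\in\mathcal A_T$, then by Lemma~\ref{lem:stab}\,(iii) and continuous dependence, $\psi+\eps\in\mathcal A_T$ for small $\eps>0$ and $u_{\psi+\eps}\to u_\psi$. Since $u_{\psi+\eps}\ne u_\psi$, the complete metric space $Z$ has no isolated points. Its dense $G_\delta$ subset $Z_0$ thus contains a Cantor set. This proves (1).

Finally take $\mu=0$, which is subthreshold. Any $u\in X_T$ extends as a bounded solution slightly beyond time $T$. For small $s>0$ we then have $u(\cdot+s)=u_\psi$ with $\psi=u(s)\in\mathcal A_T$, and $u(\cdot+s)\to u$ in $X_T$ as $s\to0$. Hence $Z=X_T$, and (3) follows.
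\end{proof}

\begin{remark}
{\rm Theorem~\ref{thm:main}\,(i) makes no assertion about data exactly at the threshold, and it does not extend to all of them. For $\theta=2$ and $F(y)=y^p$ with $p$ above the Joseph--Lundgren exponent, the singular steady state is the minimal solution for its own initial value \cite{GV}, so this datum has no regular solution.

The solutions in Theorem~\ref{thm:main}\,(i) satisfy $u(t)-S(t)\mu\to0$ in $L^1_{\rm loc}(\R^N)$ as $t\to0$, by the integral equation and Lemma~\ref{lem:apriori}. We do not claim convergence in $L^r_{\rm loc}$ for $r>1$. There is thus no conflict with the uniqueness theorems in Lebesgue spaces of \cite{BC}.}
\end{remark}

\end{document}
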